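\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
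\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\sylp}[1]{\operatorname{Syl}_p(#1)}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\4}[1]{\overline{#1}}

\begin{document}

\title{A Higman-Sims-Pyber theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each prime $p$, a group of order $p^n$ supports at most
$p^{O(n^{5/2})}$ saturated fusion systems. Hence the number of isomorphism
classes of saturated fusion systems over groups of order $p^n$, exotic ones
included, is $p^{2n^3/27+O(n^{5/2})}$, which is the Higman-Sims estimate for
the number of $p$-groups. The main step is to show that a saturated fusion
system over $S$ is determined by the centralizer of $\Omega_1(Z(S))$ up to
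$p^{O(n^2)}$ possibilities. No classification of simple fusion systems is
needed.
\end{abstract}

\maketitle

A saturated fusion system over a finite $p$-group $S$ is a category of
injective homomorphisms among the subgroups of $S$, subject to axioms which
imitate the Sylow theorems. Finite groups and their blocks give rise to such
systems. Those which come from no finite group are called exotic.

How many saturated fusion systems are there? This question was one of the
motivations for the extension theory in \cite{BCGLO}, and it has been studied
by computer for small $p$-groups in \cite{AOV} and \cite{PS}. Oliver's
Krull-Remak-Schmidt theorem \cite{O} reduces it to the indecomposable case.
But there is no classification of simple fusion systems, and at odd primes
many infinite families of exotic ones are known. The bound which one reads
off from Alperin's fusion theorem is doubly exponential: if $|S|=p^n$, one
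chooses a group of automorphisms for each of up to $p^{n^2/4+O(n)}$
subgroups. We know of no earlier general bound which is not of this kind.

For groups, the answer is classical. By Higman \cite{Hi} and Sims \cite{Si},
with the error term of Newman and Seeley (see \cite{BNV}), there are
$p^{2n^3/27+O(n^{5/2})}$ groups of order $p^n$. Pyber \cite{Py} showed that
there are only $N^{O(\log N)}$ groups of order $N$ with given Sylow
subgroups. His theorem does not bound even the number of fusion systems of
finite groups, since the order of a group is not bounded in terms of one
Sylow subgroup. Our main theorem is its analog for all saturated fusion
systems.

\begin{Th} \label{ThA}
For each prime $p$, there is a constant $c$ such that there are at most
$p^{cn^{5/2}}$ saturated fusion systems over any group of order $p^n$. The
number of isomorphism classes of saturated fusion systems over groups of
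order $p^n$ is
\[ p^{\frac2{27}n^3+O(n^{5/2})}. \]
\end{Th}

The same estimate holds for the number of homotopy types of $p$-completed
classifying spaces of finite groups whose Sylow $p$-subgroups have order
$p^n$ (Corollary \ref{c:spaces}). The exponent $5/2$ in the first statement
cannot be lowered below $2$, since Singer cycles already give $p^{n^2-O(n)}$
fusion systems over an elementary abelian group. We do not know the best
exponent.

Most of the paper is taken up by the following result, in the spirit of the
Brauer-Fowler theorem.

\begin{Th} \label{ThB}
For each prime $p$, there is a constant $c$ such that for each group $S$ of
order $p^n$ and each fusion system $\calc$ over $S$, at most $p^{cn^2}$
saturated fusion systems $\calf$ over $S$ satisfy
$C_\calf(\Omega_1(Z(S)))=\calc$.
\end{Th}

We first show that $\calf$ is determined by this centralizer, by two
constrained subsystems, and by certain automorphism groups which act as
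$\SL_2(q)$ on a natural module (Theorem \ref{t:unique}). We then show that
all but $O(n)$ classes of these groups lie in a third constrained subsystem,
and that the others have very short descriptions. Theorem \ref{ThA} follows
on climbing a central series of $S$, because the full bound of Theorem
\ref{ThB} is needed at only $O(\sqrt n)$ of the steps.

The argument owes much to earlier work. Thompson factorization and pushing up
were carried over to fusion systems by Aschbacher \cite{A} and Henke
\cite{H2}, and our induction over Thompson subgroups follows \cite{H2} and
Chermak \cite{Ch}. The version of the Thompson subgroup which we use is
Glauberman's \cite{Gl}. The Heisenberg pairs of Sections 4 and 5 generalize
Grazian's abelian pearls \cite{Gr} and the essential subgroups of order $q^2$
in the examples of Clelland and Parker \cite{CP}, and the use of normalizer
towers to study such subgroups goes back to H\'ethelyi \cite{He}. The
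classification of finite simple groups enters only through results quoted
from \cite{AG,MSW,MS,Py}, and these are applied only to groups built from
automizers.

Section 1 contains the facts needed about $p$-groups. Natural subgroups of a
fusion system are defined and studied in Section 2, and the uniqueness
theorem is proved in Section 3. In Sections 4 and 5, we count the natural
subgroups which are of Heisenberg type. The main theorems are proved in
Section 6.

\smallskip

\noindent\textbf{Notation and conventions:} The prime $p$ is fixed, and
implied constants depend only on $p$. Throughout, $S$ is a group of order
$p^n$. We write $\Omega Z(X)=\Omega_1(Z(X))$, and set $Z=\Omega Z(S)$. Also,
$x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The letter $q$ denotes a power $p^m$ of
$p$. We refer to \cite{AKO} for fusion systems, and use freely the extension
axiom, Alperin's fusion theorem, and the following two facts. Each $P\le S$
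is sent to any given fully normalized conjugate by a morphism defined on
$N_S(P)$. If $P$ is centric and fully normalized, then $N_\calf(P)$ has a
\emph{model}: a finite group $G$ with $N_S(P)\in\sylp{G}$, $P\nsg G$,
$C_G(P)\le P$, and $N_\calf(P)=\calf_{N_S(P)}(G)$.

\section{The Chermak-Delgado lattice and natural modules}

For a finite $p$-group $T$, let $\mu(T)$ be the maximum of $|X||C_T(X)|$ for
$X\le T$, and let $\CD(T)$ be the set of subgroups which attain it. By
\cite{CD} (see also \cite[Theorem 1.44]{Is}), if $X,X'\in\CD(T)$, then $XX'$,
$X\cap X'$, and $C_T(X)$ lie in $\CD(T)$, and $C_T(C_T(X))=X$. Thus $\CD(T)$
is a modular lattice, and taking centralizers exchanges products and
intersections.

\begin{Defi}
A member $X$ of $\CD(T)$ is \emph{large} if $C_T(X)\le X$. Let $J(T)$ be the
product of the minimal large members, and set $\nu(T)=(\mu(T),|J(T)|)$,
ordered lexicographically. If $X_2$ covers $X_1$ in $\CD(T)$, then $X_1<X_2$
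is a \emph{prime interval}, and its \emph{label} is the subgroup
$[X_2,C_T(X_1)]$.
\end{Defi}

If $H\le T$, then $\mu(H)\le\mu(T)$. In case of equality,
$\CD(H)=\{X\in\CD(T)\mid XC_T(X)\le H\}$, and so $J(H)\le J(T)$. Hence
$\nu(H)\le\nu(T)$, with equality exactly when $J(T)\le H$, and then
$J(H)=J(T)$. In particular, no other subgroup of $T$ is isomorphic to $J(T)$.
Also, $C_T(J(T))\le J(T)$.

\begin{Lem} \label{l:CD}
Fix $X\in\CD(T)$ and an abelian subgroup $A\nsg T$.
\begin{enuma}
\item $|A:C_A(X)|\le|X:C_X(A)|$. If equality holds, then $C_X(A)\in\CD(T)$,
and its centralizer is $AC_T(X)$.
\item \textup{(\cite{Gl})} If $X$ is minimal large and $X'$ is large, then
$X=Z(X)(X\cap X')$.
\item If equality holds in \textup{(a)} for all members of $\CD(T)$, and $X$
is large, then $AC_X(A)$ is large.
\item Transposed prime intervals have the same label, so all maximal chains
with given ends have the same labels, counted with multiplicity. Each label
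is normalized by $J(T)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The group $C_X(A)$ commutes with $AC_T(X)$, which has order
$|A:C_A(X)||C_T(X)|$.

\step{(b)} The centralizer of $Z(X)(X\cap X')$ is
$X\cap Z(X)Z(X')=Z(X)(X\cap Z(X'))$. So $Z(X)(X\cap X')$ is large.

\step{(c)} By (a) applied to $Z(X)$, we have $AX\in\CD(T)$. By (a) applied to
$AX$, the group $AC_X(A)$ lies in $\CD(T)$ and has centralizer
$AC_{Z(X)}(A)$.

\step{(d)} Let $X_1<X_2$ and $X_3<X_4$ be transposed: $X_2\cap X_3=X_1$ and
$X_2X_3=X_4$. Then $C_T(X_1)=C_T(X_2)C_T(X_3)$, so both labels equal
$[X_2,C_T(X_3)]$. The statement about chains is the Jordan-H\"older theorem
for modular lattices. Now let $X$ be minimal large, and take a maximal chain
through $Z(X)$ and $X$. If $X'$ lies between these two, then $X'C_T(X')$ is
large and hence equals $X$. So $X$ normalizes each member of the chain, and
hence each label.
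\end{proof}

\begin{Defi}
A \emph{natural pair} over $\F_q$ is a pair $(V,L)$, where $V$ is an
elementary abelian $p$-group, $\SL_2(q)\cong L\le\Aut(V)$, $V=[V,L]$, and
$\4V=V/C_V(L)$ is the natural module.
\end{Defi}

We recall some standard facts. The group $C_V(L)$ is trivial unless $p=2<q$,
in which case $V$ is a quotient of the $3$-dimensional orthogonal module. Fix
$U\in\sylp{L}$ and set $R=[V,U]$. Then $|V:R|=q$. For $1\ne y\in U$, we have
$C_V(y)=R$, and $[V,y]$ is a complement to $C_V(L)$ in $R$. A $p$-subgroup
$X\ge U$ of $N_{\Aut(V)}(L)$ acts faithfully and semilinearly on $\4V$. The
group $X/U$ is cyclic, and acts faithfully on $U$ and on $\4R$ through field
automorphisms. By Galois descent, a subgroup of $X$ of order $s$ which meets
$U$ trivially fixes $q^{2/s}$ elements of $\4V$.

\begin{Lem} \label{l:off}
Let the $p$-group $T$ permute, by conjugation, a set of natural pairs
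$(V_i,L_i)$ with $V_i\le T$. Assume that $W=\prod V_i$ is abelian, and that
$\4W=W/\prod C_{V_i}(L_i)$ is the direct product of the $\4{V_i}$. Then
equality holds in Lemma \ref{l:CD}(a) for $A=W$ and all $X\in\CD(T)$. Also,
$J(T)$ normalizes each $V_i$, and induces on $W$ the direct product of Sylow
$p$-subgroups of some of the $L_i$.
\end{Lem}

\begin{proof}
Fix $X\le T$, and consider the $X$-orbit of a pair $(V,L)$, of length $k$.
Let $X_1=\Aut_X(V)$ induce $s$ field automorphisms, and set
$d=|\4V:C_{\4V}(X_1)|\le q^2/p$. If $X_1\cap L\ne1$, then
$|X_1|\le qs\le q^{2-1/s}=d$, since $q\ge p^s$. Otherwise,
$|X_1|=s\le q^{2-2/s}=d$. If $X_1$ is abelian, then $|X_1|=d$ only when
$X_1=1$ or $X_1\in\sylp{L}$.

On the product of the members of the orbit, $X$ induces a group of order at
most $|X_1|^kp^{k-1}\le dq^{2(k-1)}$, and $dq^{2(k-1)}$ is the index of its
fixed subgroup in that part of $\4W$. If the induced group is abelian, then
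its order is $k|X_1|$, which is strictly smaller when $k>1$.

Multiplying over the orbits, we get $|X:C_X(W)|\le|W:C_W(X)|$. This proves
the first statement. If $X$ is minimal large, then $X=Z(X)C_X(W)$ by Lemma
\ref{l:CD}(b,c). So $X$ induces an abelian group on $W$, and the second
statement follows from the cases of equality.
\end{proof}

\section{Natural subgroups}

In this section, $\calf$ is a saturated fusion system over $S$.

\begin{Defi} \label{d:natural}
Let $E\le S$ be centric and fully normalized, and set
\[ \Gamma=\autf(E),\qquad T=N_S(E),\qquad J=J(T),\qquad A=\Omega Z(E). \]
We call $E$ \emph{natural} if the image of $\Gamma$ in $\Aut(A)$ has a
subgroup $L\cong\SL_2(q)$, normalized by $T$, such that
$\Aut_J(A)\in\sylp{L}$ and $[Z,L]\ne1$, and such that for $V=[A,L]$, the pair
$(V,L)$ is natural and $C_S(V)=E$. We then set
\[ Q=J\cap E,\qquad Y=Z(J),\qquad R=[V,J], \]
and let $\Lambda=\Lambda(E)$ be the normal closure of $\Aut_J(E)$ in
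$N_\Gamma(Q)$.
\end{Defi}

Primes and subscripts on $E$ are passed on to the other symbols. By Lemma
\ref{l:CD}(a), $|A:C_A(J)|=q$. Since $L$ is generated by two Sylow subgroups,
$A=VC_A(L)$.

\begin{Lem} \label{l:natural}
Let $E$ be natural.
\begin{enuma}
\item $Q\in\CD(T)$ and $C_T(Q)=Z(Q)=YV$. Each element of $\Gamma$ which
normalizes $V$ normalizes $Q$. In particular, $L$ lifts to $\Lambda$.
\item $\Lambda$ normalizes each label of $\CD(E)$, and centralizes each
subgroup of $Y$ which it normalizes.
\item The intervals $Y<YV$ and $Q<J$ are prime, with label $R$. This is not a
label of $\CD(E)$, and it occurs exactly twice in each maximal chain of
$\CD(J)$.
\item $T=N_S(J)\cap N_S(Q)$, and $E$ is determined by $J$ and $Q$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} By Lemma \ref{l:CD}(a), $Q\in\CD(T)$ and $C_T(Q)=YV$. Let $X$ be
minimal large in $T$. By Lemmas \ref{l:off} and \ref{l:CD}(c),
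$X_1=V(X\cap E)$ is large. Choose $X'\le X_1$ minimal large. Then
$V(Z(X)\cap E)\le Z(X_1)\le X'$ and $X=Z(X)(X\cap X')$, so $X_1=X'$. Thus
$V(X\cap E)\le J(E)\le Q$, and $YV=Z(Q)$ lies in $Y_0=Z(J(E))$. Also,
\[ |Y_0:C_{Y_0}(X)|\le|X:X\cap E|=|V:C_V(X)|. \]
Hence $Y_0=VC_{Y_0}(X)$ for each such $X$, and $[Y_0,J]\le V$.

By the Frattini argument, $N_\Gamma(V)$ is generated by the conjugates of
$\Aut_J(E)$ in it and by elements which normalize $\Aut_J(E)$. The former
centralize $Y_0/V$, so they normalize $YV$ and $C_E(YV)=Q$. The latter extend
to $JE$, so they normalize $J$ and $Q$.

\step{(b)} The group $\Gamma$ permutes the labels of $\CD(E)$, and $J$
normalizes all of them. Hence so do the conjugates of $\Aut_J(E)$. By the
Frattini argument, $\Lambda$ is generated by the $\Lambda$-conjugates of
$\Aut_J(E)$, and this gives the second statement.

\step{(c)} A subgroup strictly between $Q$ and $J$ violates the inequality in
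Lemma \ref{l:CD}(a) for $V$. So $Q<J$ is prime, and so is the dual interval.
Since $L$ does not normalize $R$, it is not a label of $\CD(E)$, and $\CD(E)$
contains the interval from $YV$ to $Q$.

\step{(d)} Let $E^*$ be natural, with the same $J$ and $Q$, and assume that
$E$ normalizes $V^*$. Each $e\in E$ centralizes $R=R^*$, and so acts on $V^*$
like some $y\in J$. Thus $[V^*,e]=[Z(Q),y]=[V,y]$. By (b), $\Lambda$
centralizes $[Z(Q),E]=[Y,E]$. So $y\in Q$, and $E\le E^*$.

Apply this with $E^*=E^g$, where $g$ normalizes $J$, $Q$, and $T$. It shows
that $g\in T$, and hence $T=N_S(J)\cap N_S(Q)$. It now applies to every $E^*$
with the same $J$ and $Q$, and $E=E^*$ by symmetry.
\end{proof}

\begin{Lem} \label{l:closure}
Let $E$ be natural, let $\4\Gamma$ be the image of $\Gamma$ in $\Aut(A)$, and
let $H$ be the normal closure of $L$ in $\4\Gamma$. Then either $H=L$, or
$q=4$ and $H$ embeds in $\GL_6(2)$.
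\end{Lem}

\begin{proof}
The subgroup $\4J$ is weakly closed in $\4T\in\sylp{\4\Gamma}$. Its
nontrivial elements all have fixed subgroup $C_A(J)\ge[A,J]$. So two
conjugates of $\4J$ which meet nontrivially generate a $p$-group, and are
equal.

Suppose first that $\4J$ is strongly closed. Since it is abelian, its
normalizer controls fusion. This normalizer has an abelian quotient in which
the image of $\4T$ is $\4T/\4J$. For $p=2$, this holds because $\4T/\4J$ is
cyclic. For $p$ odd, regard the nontrivial elements of $\4J$ as bijections
$A/C_A(J)\to R$. Their ratios generate a field $\F_q$ of endomorphisms of
$R$, and we use the action on this field. By the focal subgroup theorem,
$\4J\in\sylp{H}$. So $N_H(\4J)$ is strongly $p$-embedded in $H=O^{p'}(H)$. By
Henke's theorem \cite{H1}, such a group is $\SL_2(q)$ if it has a faithful
module $A$ with $|A:C_A(\4J)|\le|\4J|$. Thus $H=L$.

Otherwise, some $y\in\4T\sminus\4J$ lies in a conjugate $\4{J_1}$ of $\4J$.
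It fixes $q^{2/p}$ elements of $\4V$, and at least $q$, so $p=2$. The group
$C_{\4J}(y)$ has order $\sqrt q$, normalizes $\4{J_1}$, and meets it
trivially. So it is cyclic, $q=4$, $\4T\cong D_8$, and $\4\Gamma$ has one
class of involutions. Hence $\4T\le H$. The group $H$ is perfect, and so also
has one class of involutions. Now $O_{2'}(H)$ is generated by the
centralizers in it of involutions of $\4J$. So it normalizes $\4J$, commutes
with it, and is central. Thus $H$ is quasisimple, and it is generated by
three involutions \cite{MSW}. So $|[A,H]|\le2^6$, and $H$ acts faithfully on
$[A,H]$.
\end{proof}

We call a natural subgroup $E$ \emph{small} if $|J:C_J(y)|\le q^4$ for some
$y\in J\sminus E$.

\begin{Lem} \label{l:small}
If $E$ is small, then $\Lambda$ is generated by $\Aut_J(E)$, $C_\Lambda(A)$,
and at most $36$ elements $t$ with $|E:C_E(t)|\le q^8$.
\end{Lem}

\begin{proof}
Conjugation by $y$ and a suitable $\Lambda$-conjugate of it generate a group
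which acts on $A$ as a subgroup of $L$ not normalizing $\Aut_J(A)$. This
group contains a $p'$-element $t$ which does not normalize $\Aut_J(A)$, and
then $t$ and $J$ together induce $L$. Since $\Lambda$ centralizes $E/Q$, we
have $|E:C_E(t)|=|Q:C_Q(t)|\le q^8$. If $H=L$ in Lemma \ref{l:closure}, we
are done. Otherwise, the image of $\Lambda$ in $\Aut(A)$ has order less than
$2^{36}$, and is generated by $N_\Gamma(Q)$-conjugates of $t$.
\end{proof}

We say that $E$ is \emph{of Heisenberg type} if there is a natural subgroup
$E'$ with $J'=J$ and $[V,V']\ne1$. The other natural subgroups are easy to
control.

\begin{Prop} \label{p:nonHeis}
\begin{enuma}
\item If $E$ is natural and not of Heisenberg type, then $J=J(S)$. The sum of
the numbers $m$, over all such $E$, is at most $n$. Those with $q=2$ form at
most $\rk(Z)$ conjugacy classes in $S$.
\item There is $P\nsg S$ with $C_S(P)\le P$ such that each natural subgroup
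$E$ which is not small contains $P$, and $\Lambda(E)$ normalizes $P$.
\end{enuma}
\end{Prop}

\begin{proof}
Let $E\ne E'$ be natural, with $J=J'$ and $[V,V']=1$. By Lemma
\ref{l:natural}(c,d), $J=QQ'$. The interval $Q\cap Q'<Q$ is transposed to
$Q'<J$, and it lies in $\CD(E)$ since $C_J(Q\cap Q')=YVV'\le E$. So
\begin{equation} \label{e:biorth}
\Lambda(E)\text{ centralizes }R'.
\end{equation}

\step{(a)} Let $V_1,\dots,V_r$ be the conjugates of $V$ under $T_1=N_S(J)$.
They commute. Assume that $\prod v_i\in\prod C_{V_i}(L_i)$, where
$v_i\in V_i$. For $y\in J$, we get $\prod[v_i,y]=1$, so $L_i$ centralizes
$[v_i,y]$ by \eqref{e:biorth}. Hence $v_i\in R_i$ for all $i$, and then
$v_i\in C_{V_i}(L_i)$ by \eqref{e:biorth} again. So Lemma \ref{l:off}
applies, and $J(T_1)\le T$. Thus $J(T_1)=J$, $N_S(T_1)=T_1$, and $T_1=S$.

By \eqref{e:biorth}, each $R$ meets the product of all the others inside
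$C_V(L)$. Hence $\prod q\le|Y|$. The groups $R$ with $q=2$ give a basis,
permuted by $S$, of an elementary abelian group, and the products over the
orbits are independent elements of $Z$.

\step{(b)} If $E$ is of Heisenberg type, then it is small, since $C_J(y)=Q'$
for $y\in V'\sminus R'$, and $q=q'$ (see the proof of Proposition
\ref{p:Heis}). So let $E$ and $E'$ be as in the first paragraph. We claim
that if $\Lambda=\Lambda(E)$ does not normalize $X_1=YVV'$, then $E'$ is
small.

By \eqref{e:biorth}, each member of the $\Lambda$-orbit $\calo$ of $X_1$
covers $YV$ in $\CD(E)$, with index $q'$ and label $R'$. Fix
$X_2\in\calo\sminus\{X_1\}$. Since $R'$ occurs only twice in a chain, all
members of $\calo$ lie in $X_1X_2$, and so $|\calo|\le q'+1$. The group $J/Q$
acts nontrivially on $\calo$. The normalizer of $\Aut_J(E)$ in $\Lambda$
permutes the nontrivial characters of $J/Q$ in orbits of length at least
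$(q-1)/2$, and the permutation character contains such an orbit. So
$q\le2q'+1\le q'^3$.

The interval $X_1<X_1X_2$ has label $R'$, so it does not lie in $\CD(E')$.
Hence there is $y\in X_2\sminus Q'$. Since $C_J(X_2)$ has index $q'$ in $Q$,
we have $|J:C_J(y)|\le qq'\le q'^4$. This proves the claim.

Now let $W$ be the product of $Z(J(S))$ and the groups $V$, for all natural
$E$ which are not small. It is abelian and normal in $S$, and it is
normalized by $\Lambda(E)$ for each such $E$. Take $P=C_S(W)$.
\end{proof}

The properties of the remaining natural subgroups can be stated in terms of
$S$ alone.

\begin{Defi} \label{d:Heis}
Let $V,V'\le S$ be elementary abelian, and set
\[ R=V\cap V',\quad C=C_S(\gen{V,V'}),\quad E=VC,\quad E'=V'C,\quad
N=\gen{V,V'}C. \]
We call $(V,V')$ a \emph{Heisenberg pair} over $\F_q$ if the following hold,
and also hold when $V$ and $V'$ are exchanged.
\begin{itemize}
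\item $C_S(V)=E$, $N\le N_S(V)=N_S(E)$, and $R=[V,N]$.
\item There is a natural pair $(V,L)$ over $\F_q$ such that $N_S(V)$
normalizes $L$ and $\Aut_N(V)\in\sylp{L}$.
\item $[x,x']\notin\Phi(C)$ for all $x\in V\sminus R$ and
$x'\in V'\sminus R$.
\end{itemize}
\end{Defi}

\begin{Prop} \label{p:Heis}
Let $E$ and $E'$ be natural, with $J=J'$ and $[V,V']\ne1$. Let $\Delta$ be
the group of elements of $\Gamma$ which centralize $E/V$ and act on $A$ as
elements of $L$.
\begin{enuma}
\item The image of $\Delta$ in $L$ contains $O^p(L)$. If $p$ is odd, then
$\Delta$ embeds in $L$, and $E=V\times D$, where $D$ is the fixed subgroup of
the central involution of $\Delta$.
\item $(V,V')$ is a Heisenberg pair.
\item If $p$ is odd, then so is $(\varphi(V),\varphi(V'))$ for each
$\varphi\in\Hom_\calf(N,S)$.
\end{enuma}
\end{Prop}

\begin{proof}
Since $C_{V'}(V)=R'$, we have $q'\le q$. By symmetry, $q=q'$, $J=QV'$, and
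$R=[V,V']=R'=V\cap V'$.

\step{(a)} The conjugates of $\Aut_{V'}(E)$ by lifts of elements of $L$
generate a group which induces $L$ and centralizes $E/Q$ and $Q/V$. Its
$p'$-elements lie in $\Delta$. If $p$ is odd, then $C_\Delta(V)$ is a
$p$-group normalized by $T$, so it lies in $\Inn(E)$ and is centralized by
$\Delta$. But it embeds in $\Hom(E/V,V)$, where $O^p(L)$ has no nontrivial
fixed points. So it is trivial.

\step{(b)} We first show that $E$ normalizes $Q'$. For $e\in E$, the group
$YV'^e$ covers $Y$ with label $R$, so it lies in $YVV'$ by Lemma
\ref{l:natural}(c). If $p$ is odd, then $D\nsg T$, and
$[V',D]\le D\cap YV\le Y$ since $J$ centralizes $D\cap YV$. So $E=VD$
normalizes $YV'$. If $p=2$, then $\Phi(Y)=\Phi(YV)$ is centralized by
$\Lambda$, while $[x,x']$ is not when $x\in V\sminus R$ and
$x'\in V'\sminus R$. So all involutions of $YVV'$ lie in $YV\cup YV'$, and
again $E$ normalizes $YV'$. Thus $E$ normalizes $Q'=C_J(YV')$.

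By Lemma \ref{l:natural}(d), $E$ normalizes $V'$. Since it centralizes $R$,
it induces the same group on $V'$ as does $V$. So $E=VC$, and likewise
$E'=V'C$. Finally, $V\cap\Phi(C)=V\cap\Phi(E)$ is $L$-invariant and lies in
$R$, so it lies in $C_V(L)$.

\step{(c)} By Lemma \ref{l:closure}, $\Gamma$ normalizes $V$ and $L$. So
$N_S(\varphi(E))/\varphi(E)$ acts faithfully on $\varphi(V)$, normalizing the
corresponding copy of $L$. The same holds for $E'$, and the conditions
follow.
\end{proof}

\section{A uniqueness theorem}

A finite group $M$ is \emph{minimal parabolic} if a Sylow $p$-subgroup is not
normal and lies in a unique maximal subgroup. An \emph{offender} on a
faithful $\F_pM$-module $U$ is a nontrivial elementary abelian $p$-subgroup
$X$ with $|U:C_U(X)|\le|X|$. We need the following two results.

\begin{Thm} \label{t:FF}
Let $M$ be a finite group with $O_p(M)=1$, let $T\in\sylp{M}$, and let $U$ be
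a faithful $\F_pM$-module which has an offender.
\begin{enuma}
\item \textup{(\cite{MS})} There is a normal subgroup of $M$ of order
divisible by $p$ (that generated by the best offenders), each of whose
nonabelian composition factors is of Lie type in characteristic $p$, or is
alternating with $p=2$.
\item \textup{(\cite{BHS})} Assume that $M$ is minimal parabolic and
$C_U(T)\ne C_U(M)$. Then $M=(M_1\times\cdots\times M_r)T$, where $T$ permutes
the $M_i$ transitively, $[U,M_i,M_j]=1$ for $i\ne j$, and
$U=C_U(M_1\cdots M_r)\prod[U,M_i]$. Either each $([U,M_i],M_i)$ is a natural
pair, or $p=2$, $M_i\cong\Sigma_{2^k+1}$, and $[U,M_i]$ is the even weight
submodule of the permutation module.
\end{enuma}
\end{Thm}

Here $\mathit{Sp}_4(2)'$ and $G_2(2)'$ count as groups of Lie type. Point (b)
is the theorem on minimal parabolic groups in \cite{BHS}, applied to
$U\rtimes M$. In the first case of (b), set $\calv=\{([U,M_i],M_i)\}$. In the
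second case, let $\calv$ consist of the pairs $([U,L],L)$, where
$L\cong\Sigma_3$ permutes the two points moved by a transposition in
$T\cap M_i$ and the point fixed by $T\cap M_i$. In both cases, $\calv$ is one
$T$-orbit of natural pairs, it satisfies the direct product condition of
Lemma \ref{l:off}, and $M=\gen{L,T}$ for $(V,L)\in\calv$.

Call two Sylow $p$-subgroups of a group \emph{adjacent} if they generate a
proper subgroup.

\begin{Lem} \label{l:conn}
Let $M=M_1T$, where $T\in\sylp{M}$ and $M_1$ is a minimal normal subgroup
whose simple factors are as in Theorem \ref{t:FF}(a). Assume that $M$ is not
minimal parabolic. Then for each $p$-subgroup $Q$, the Sylow $p$-subgroups
which contain $Q$ form a connected graph.
\end{Lem}

\begin{proof}
Sylow subgroups which have the same intersection with $M_1$ are adjacent. So
it suffices to join any two $Q$-invariant Sylow $p$-subgroups of $M_1$ by a
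chain of such subgroups, in which consecutive terms lie, with $Q$, in a
proper subgroup of $M$ of index prime to $p$.

\step{Lie type.} The Sylow $p$-subgroups of $M_1$ are the chambers of its
building. By the theorems of Tits and Borel-Tits, each proper overgroup of
$T$ normalizes a proper parabolic subgroup of $M_1$. If $T$ were transitive
on the nodes of the diagram, this would be a Borel subgroup, and $M$ would be
minimal parabolic. So $T$ is not transitive. Let $Q$ fix chambers $c\ne c'$.
It fixes their Weyl distance, so there is a $Q$-orbit $I$ of nodes each of
which shortens it. The projection of $c'$ to the $I$-residue of $c$ is fixed
by $Q$ and is closer to $c'$. It lies with $c$ in a residue whose type is a
$T$-orbit, and the stabilizer of that residue is proper and has index prime
to $p$.

\step{Alternating groups.} We may assume that the factors are $A_d$ for some
$d\ge7$. If $d=2^k+1$, then each proper subgroup of odd index in $A_d$ fixes
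a point, and $M$ is minimal parabolic. So $d\ne2^k+1$. We treat one $Q$-orbit
of factors at a time. Thus we must join any two Sylow $2$-subgroups of
$\Sigma_d$ which contain a given $2$-group $Q_1$, by steps which preserve a
proper subset or a partition. (The Sylow subgroups in the other factors
determine structures of the same type, and the stabilizer in $M$ of all of
these has odd index.)

Let $d$ be odd. Each Sylow subgroup fixes one point, and those which fix the
same point are joined. If $T_1\ge Q_1$ fixes $a$, and $Q_1$ also fixes $b$,
then $T_1^{(a\,b)}\ge Q_1$ fixes $b$, and both groups preserve the proper
subset $\{a\}\cup b^{T_1}$.

Let $d$ be even. Each Sylow subgroup preserves one perfect matching, so we
must join any two fixed point free involutions in $C_{\Sigma_d}(Q_1)$. If two
of them commute, then the group which they generate has orbits of length $4$
and $2$. Pair off all but at most one of the short orbits in a
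$Q_1$-invariant way. Each of the two matchings is preserved, together with
the resulting partition, by a Sylow subgroup which contains $Q_1$. So they
are joined. Now $C_{\Sigma_d}(Q_1)$ has a central element of order at most
$2$ which moves exactly the points moved by $Q_1$. Using it, we reduce to
matchings which differ only on the fixed points of $Q_1$. These are joined by
exchanging partners in two pairs at a time, and each such exchange gives
commuting involutions.
\end{proof}

For a $p$-group $T$, let $J_e(T)$ be the subgroup generated by the elementary
abelian subgroups of largest order, and let $B(T)=C_T(\Omega Z(J_e(T)))$ be
the Baumann subgroup. Then $C_T(B(T))\le B(T)$.

\begin{Thm} \label{t:unique}
Let $\calf$ and $\calf'$ be saturated fusion systems over $S$. Assume that
\begin{enuma}
\item $C_\calf(Z)=C_{\calf'}(Z)$;
\item $N_\calf(P)=N_{\calf'}(P)$ for $P=J(S)$ and for $P=B(S)$; and
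\item each natural subgroup of $\calf$ is $\calf$-conjugate to a natural
subgroup $E$ such that $\Lambda(E)\le\Aut_{\calf'}(E)$, and similarly when
$\calf$ and $\calf'$ are exchanged.
\end{enuma}
Then $\calf=\calf'$.
\end{Thm}

\begin{proof}
Call a morphism \emph{common} if it lies in both systems. Call $P\le S$
\emph{bad} if, in one of the systems, $P$ is centric and fully normalized and
its normalizer subsystem contains a morphism which is not common. Assume that
$\calf\ne\calf'$. By Alperin's theorem, there is a bad subgroup $P$. Choose
it, say for $\calf$, so that $(\nu(T),|T|,|P|)$ is maximal, where $T=N_S(P)$.
Set $J=J(T)$.

We twice use the following remark. Let $Q$ be centric and fully normalized,
let $X\le Q$ be normal and self-centralizing in $N_S(Q)$, and let $\varphi$
be defined on $N_S(X)$, with $\varphi(X)$ fully normalized. Then $\varphi(X)$
is centric. Otherwise, $C_S(\varphi(X))$ would contain an element of
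$N_S(\varphi(Q))\sminus\varphi(Q)$, whereas
$N_S(\varphi(Q))=\varphi(N_S(Q))$.

\step{Step 1:} \emph{Each morphism of either system whose domain $X$
satisfies $\nu(X)\ge\nu(T)$ is common.} Otherwise, by Alperin's theorem,
there is a bad $Q$ with $\nu(Q)\ge\nu(T)$ which has an automorphism that is
not common. Take $Q$ of largest order. Then $Q<S$ by (b), and morphisms
defined on $N_S(Q)$ are common. By the choice of $P$, we have
$\nu(Q)=\nu(N_S(Q))=\nu(T)$. Apply the remark with $X=J(Q)=J(N_S(Q))$. Then
$\varphi(X)$ is bad, so $J(T_1)=\varphi(X)$ for $T_1=N_S(\varphi(X))$. Hence
$T_1=S$, which contradicts (b).

\step{Step 2:} \emph{A minimal parabolic subgroup.} In a model for
$N_\calf(P)$, choose $M\ge T$ minimal such that $\calf_T(M)\nleq\calf'$. By
Step 1 and the choice of $P$, we have $O_p(M)=P$ and $J\nleq P$. Also,
$B(T)$ is not normal in $M$. This follows from (b) if $T=S$, and otherwise
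from the remark, since $N_S(B(T))>T$.

If $P\le M_0\nsg M$, then $\calf_T(M)$ is generated by $\calf_T(M_0T)$ and
$\calf_T(N_M(T\cap M_0))$. Indeed, for each essential subgroup $Q$, either
$T\cap M_0\le Q$ or $O^{p'}(N_M(Q))\le M_0T$. Hence
\begin{equation} \label{e:dich}
M_0T=M \qquad\text{or}\qquad T\cap M_0=P.
\end{equation}
Set $U=\Omega Z(P)\ge Z$ and $\4M=M/C_M(U)$. By (a), $M$ does not centralize
$Z$. So \eqref{e:dich} gives $C_T(U)=P$ and $O_p(\4M)=1$. If $J_e(T)\le P$,
then $U\le Z(J_e(T))$ and $B(T)=B(P)\nsg M$. Hence $J_e(T)\nleq P$, and $U$
has an offender.

We claim that $M$ is minimal parabolic. Let $M_0/P=O_{p'}(M/P)$. Assume first
that $M=M_0T$. For $P\le Q\le T$, the automizer of $Q$ is generated by
$N_T(Q)$ and $C_{M_0/P}(Q)$. By coprime action and the minimality of $M$, the
group $M_0/P$ has prime power order, and $T$ acts irreducibly on its Frattini
quotient. This proves the claim in this case.

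Now assume that $M_0T<M$. If $T\le H<M$ and $M_0H=M$, then
$N_M(Q)=N_{M_0}(Q)N_H(Q)$ for $P\le Q\le T$, contradicting the minimality of
$M$. So all maximal overgroups of $T$ contain $M_0$. By \eqref{e:dich} and
Theorem \ref{t:FF}(a), the group $M/M_0$ has the form described in Lemma
\ref{l:conn}. If $M$ is not minimal parabolic, it follows that the Sylow
subgroups of $M$ containing any given $Q\le T$ form a connected graph. If
$Q^g\le T$, then a path from $T$ to $T^{g^{-1}}$ in this graph expresses
conjugation by $g$ on $Q$ as a composite of morphisms in systems $\calf_T(H)$
with $H<M$. This is a contradiction, and the claim follows.

So Theorem \ref{t:FF}(b) applies to $\4M$ and $U$, and gives subgroups
$\4{M_i}$ and an orbit $\calv$. By Lemma \ref{l:off}, $\4J$ is the direct
product of Sylow subgroups of all of the groups $L$ in $\calv$.

\step{Step 3:} \emph{Automorphisms supported on a natural module.} Call
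$(E_0,V)$ \emph{admissible} if $E_0$ is $\calf$-centric,
$V\le\Omega Z(E_0)$, and some $J_0\le S$ isomorphic to $J$ normalizes $E_0$
and $V$ and induces a Sylow $p$-subgroup of $L$ for some natural pair
$(V,L)$. We show, by downward induction on $|C_S(V)|$, that each
$\alpha\in\autf(E_0)$ with $[\Omega Z(E_0),\alpha]\le V$ is common.

By Step 1, we can conjugate by common morphisms so that $V$ is fully
centralized and $E=C_S(V)$ is fully normalized. Then $E$ is centric, and $VZ$
is fully centralized and $\alpha$-invariant. So $\alpha|_{VZ}$ extends to
some $\beta\in\autf(E)$, and $\beta^{-1}\circ\alpha$ is common by (a). It
thus suffices to show that all elements of $\autf(E)$ are common.

Assume otherwise. Then $E$ is bad, so $J(T_1)=J_0$ for $T_1=N_S(E)$. In a
model for $N_\calf(E)$, let $H$ be the subgroup of elements which induce
common automorphisms of $E$. It contains the normalizer of $J_0$ and the
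centralizer of $Z$. Choose $M^*\ge T_1$ minimal such that $M^*\nleq H$. Then
$M^*$ is minimal parabolic. Set $U^*=\Omega Z(O_p(M^*))\le\Omega Z(E)$. By
the Frattini argument, $C_{T_1}(U^*)=O_p(M^*)$, and $M^*/C_{M^*}(U^*)$ has no
nontrivial normal $p$-subgroup. Also, $J_0\nleq O_p(M^*)$, so $J_0$ induces
an offender on $U^*$ by Lemma \ref{l:CD}(a). Hence Theorem \ref{t:FF}(b)
applies.

By Lemma \ref{l:CD}(a), $\Omega Z(E)$ is generated by $V$ and the fixed
subgroup of $J_0$. So all elements of $J_0\sminus E$ have the same
centralizer in $U^*$. By Lemma \ref{l:off}, the orbit of natural pairs
therefore has just one member $(V^*,L^*)$. If $C_S(V^*)>E$, then
$(O_p(M^*),V^*)$ is admissible, and $M^*\le H$ by induction. If
$C_S(V^*)=E$, then $E$ is natural, and the elements of $\Lambda(E)$ are
common by (c) and Step 1. By Lemma \ref{l:natural}(a), the normal closure of
$J_0$ in $M^*$ acts on $E$ through $\Lambda(E)$. So again $M^*\le H$, by the
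Frattini argument. This contradiction completes the induction.

For $(V,L)\in\calv$, the pair $(C_T(V),V)$ is admissible, and each element of
$L$ lifts to $N_M(C_T(V))$. So these lifts induce common automorphisms of
$C_T(V)$. Together with (a), this shows that $\Aut_M(P)\le\Aut_{\calf'}(P)$.

\step{Step 4:} \emph{Extending from $P$ to larger subgroups.} By Step 1, $P$
is fully normalized and centric in $\calf'$. Let $M'$ be the preimage of
$\Aut_M(P)$ in a model for $N_{\calf'}(P)$, and set $D=Z(P)$. The extensions
$M$ and $M'$ of $P$ differ by a class in $H^2(M/P;D)$ which vanishes on
$T/P$, and hence is zero. So there is an isomorphism $M\to M'$ which is the
identity on $P$ and on $\Out_M(P)$. Its restriction to $T$ defines a class
$a\in H^1(T/P;D)$. This class is stable under each common morphism of
$\calf_T(M)$ between overgroups of $P$, since an element of $M'$ is
determined modulo $D$ by its action on $P$. We show that $a$ extends to
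$M/P$. The isomorphism can then be changed to one which is the identity on
$T$, so that $\calf_T(M)\le\calf'$: the final contradiction. Since $C_M(U)/P$
has order prime to $p$, it centralizes $D$, and we may work with $\4M$.

Assume that $q>2$. The composition factors of $D$ under $\4{M_i}$ are trivial
or natural. For these modules, restriction to a Borel subgroup is an
isomorphism in cohomology: in positive degrees because distinct Sylow
subgroups meet trivially, and in degree $0$ because $q>2$. By the five lemma
and the Lyndon-Hochschild-Serre spectral sequence,
$H^*(\4M;D)\cong H^*(N_{\4M}(\4J);D)$. The class $a$ is stable under $N_M(J)$
by Step 1, and so it extends.

Assume that $q=2$, so that $\4{M_i}\cong\Sigma_{2^k+1}$ for some $k\ge1$. Let
$W$ be the product of the groups $V$ in $\calv$. By Lemma \ref{l:CD}(a),
$D=WC_D(J)$, and so $[D,\4{M_i}]\le W$. For $(V,L)\in\calv$, we thus have
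$D=V\times C_D(O_3(L))$. The projections to the groups $V$ define a
$T$-equivariant map $D\to\prod V$ which is bijective on $W$, and whose kernel
is $D_0=C_D(O^2(\4M))$. So $D=W\times D_0$.

By Shapiro's lemma, the $W$-component of $a$ is detected in
$H^1(N_T(V)/P;V)$. Since $V$ is a free module over $N_T(V)/C_T(V)$, it is
detected in $\Hom(C_T(V)/P,V)$. There it is fixed by $O_3(L)$, by Step 3. But
$O_3(L)$ centralizes $C_T(V)/P$, so this component is zero. The
$D_0$-component restricts to a homomorphism on $\4T\cap O^2(\4M)$. This group
is a Sylow subgroup of a product of point stabilizers $A_{2^k}$, and that
product centralizes $Z$ and has no subgroup of index $2$. By (a) and the
focal subgroup theorem, the homomorphism is trivial. So the $D_0$-component
is inflated from $\4M/O^2(\4M)$, and $a$ extends.
\end{proof}

\section{Counting Heisenberg pairs}

This section is concerned only with the group $S$. We use the notation of
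Definition \ref{d:Heis}, with subscripts for a second pair. Note that
$[C,N]\le\Phi(C)=\Phi(E)$, and
\begin{equation} \label{e:comm}
[e,y]\notin\Phi(C)\quad\text{for all $e\in E\sminus C$ and
$y\in N\sminus E$.}
\end{equation}
In particular, $N_S(E)$ normalizes $C$.

Fix a chief series $1=S_0<\dots<S_n=S$, and elements
$u_i\in S_i\sminus S_{i-1}$. The \emph{level} of $V$ is the least $i$ such
that $S_i\nleq E$. Then $u_i$ normalizes $E$ and is central in $N_S(E)/E$, so
$u_i\in N\sminus E$. Set
\[ R^*=[V,u_i]\le R\cap S_{i-1} \qquad\text{and}\qquad G=C_S(R^*). \]
Thus $|R^*|=q$ and $R^*\cap\Phi(C)=1$. Also, $R^*=R$ unless $p=2<q$. If $V_1$
has level at least $i$, then it centralizes $S_{i-1}$, and so $V_1\le G$.
Since $N_G(E)=N$, we have
\begin{equation} \label{e:cent}
C_G(x)=E \quad\text{for all $x\in V\sminus R$.}
\end{equation}

\begin{Lem} \label{l:pairs}
Let $(V,V')$ and $(V_1,V_1')$ be Heisenberg pairs, where $V$ and $V_1$ have
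levels $i$ and $i_1$.
\begin{enuma}
\item If $x\in V\sminus R$, $g\in G$, and $x^g\in E$, then $g\in N$.
\item If $X\le G$ is normalized but not centralized by $V$, then
$X\cap N\nleq E$.
\item If $V_1\le E$, $V_1\nleq C$, and $R_1\le C$, then $E_1=E$.
\item If $V_1\le E$, $E_1\ne E$, and $i_1\le i$, then $R_1^*\le\Phi(C)$. If
also $i_1=i$, then $V_1\le C$.
\item If $E\sminus C$ meets $E_1\sminus C_1$, then $[V,V_1]=1$.
\end{enuma}
\end{Lem}

\begin{proof}
If (a) holds for all $g\in X$, then (b) holds for $X$. Indeed, $x$ acts on
the set of its $X$-conjugates, whose size is divisible by $p$ by
\eqref{e:cent}, and so it fixes some $x^g\ne x$.

We next prove a conditional form of (c):
\begin{quote}
$(*)$ If $V_1\le E$, $V_1\nleq C$, and $V'\le N_1$, then $R_1=R$. If in
addition (b) holds for $V'$ and $X=C_1$, then $E_1=E$.
\end{quote}
Since $V'$ acts nontrivially on $V_1$, we have $V_1\cap C=R_1$ and
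$C_{V'}(V_1)=R$. So $q_1\le q\le q_1$, $V_1C=E$, and $R_1=[V_1,V']=R$. If
$V'$ does not centralize $C_1$, then there is $c\in(C_1\cap N)\sminus E'$. It
acts on $V'$ like some $x_1\in V_1\sminus R$, so
$[x_1,V']=[c,V']\le\Phi(C_1)$, which contradicts \eqref{e:comm}. Hence
$C_1\le E'\le N$, and $E_1\le C_N(V_1)\le E$. If $E_1<E$, then some $y\in E$
lies in $N_1\sminus E_1$. It acts on $V_1$ like some $x'\in V'\sminus R$, so
$[V_1,x']\le[E,E]\le\Phi(C)$, again a contradiction. This proves $(*)$.

We now show that (a) holds for $g\in C_S(R)$. Otherwise, choose
$N\le P\le C_S(R)$ minimal such that it fails in $P$ for $V$ or for $V'$; say
for $V$, $x$, and $g$. By \eqref{e:cent} for $V^g$, we have $V^g\le E$. Since
$[x^g,u_i]=[x,u_i]^g=[x,u_i]$, we have $V^g\nleq C$. Also,
$[V^g,V']\le R\le V^g$, so $V'\le N^g$. A maximal subgroup of $P$ containing
$N$ also contains $C^g$. So $(*)$ applies, and $E^g=E$, a contradiction.

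\step{(c)} Each $x'\in V'$ centralizes $R_1$, and
$V_1^{x'}\le V_1R\le E_1$. By what was just shown, $V'\le N_1$ and $(*)$
applies.

\step{(d)} If $i_1<i$, then $u_{i_1}\in E$, and $R_1^*\le[E,E]$. If $i_1=i$,
then $R_1\le C_E(u_i)\le C$. So $V_1\le C$ by (c), and $R_1^*\le[C,N]$.

\step{(a,b)} By \eqref{e:cent}, $V^g\le E$. Since
$(R^*)^g=R^*\nleq\Phi(C)$, (d) gives $E^g=E$.

\step{(e)} Assume that $i\le i_1$, so that $X=\gen{V,V_1}\le G$. An element
of the intersection centralizes $X$. So $X\cap N\le E$ by \eqref{e:comm}, and
$V\le Z(X)$ by (b).
\end{proof}

By a \emph{class} of Heisenberg pairs, we mean a conjugacy class of the
associated subgroups $E$.

\begin{Prop} \label{p:measure}
\begin{enuma}
\item Assume that $p$ is odd or $q=2$. Among pairs with $R_1=R$, the sets
$E_1\sminus C_1$ for distinct $E_1$ are disjoint. If $P\le G$, then each
$P$-class of such pairs with $N_1\le P$ covers $|P|(q-1)/q^2$ elements, and
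there are at most $q+1$ such classes.
\item The sum of $1/q$, over all $S$-classes of Heisenberg pairs, is at most
$2n$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a)} The sets are disjoint by Lemma \ref{l:pairs}(d,e). Each class
has $|P:N_1|$ members, and none of the sets contains the identity.

\step{(b)} Fix $e\in S$, and list by level the subgroups $E$ such that
$e\in E\sminus C$. By Lemma \ref{l:pairs}(d,e), for each of them, all earlier
groups $R_1^*$ lie in $\Phi(C)$, while $R^*\cap\Phi(C)=1$. So the sum of
their numbers $m$ is at most $n$. Hence $\sum_Em\,|E\sminus C|\le n|S|$.
Since $|N_S(E):E|\le qm$, each class contributes at least
$|S|(q-1)/q^2\ge|S|/2q$ to this sum.
\end{proof}

When $p=2$, we need sharper bounds.

\begin{Prop} \label{p:two}
Assume that $p=2$.
\begin{enuma}
\item There are at most $3\rk(Z)$ $S$-classes of Heisenberg pairs with $q=2$.
\item The sum of the numbers $m$, over all subgroups $E$ associated to pairs
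with $q>2$, is at most $2n$. For each such pair, $P=\bigcap_{s\in S}N^s$
contains $VV'Z(C)$, and $C_S(P)\le P$.
\end{enuma}
\end{Prop}

\begin{proof}
The elements of $N$ with square in $\Phi(C)$ are those in $E\cup E'$. So $E$
determines $E'$. Call $(V,V')$ \emph{ordered} if the level $i$ of $V$ is at
most that of $V'$. Then $S_{i-1}\le C$. Let $(V,V')$ and $(V_1,V_1')$ be
ordered pairs with $i_1\le i$. Thus $VV'\le G_1$.

\step{(a)} Let $q=q_1=2$. We claim that $R_1=R$ or $R_1\le\Phi(C)$. If $V$
and $V_1$ commute, this follows from Lemma \ref{l:pairs}(d). Otherwise, some
$x\in V\sminus R$ and $x_1\in V_1\sminus R_1$ generate a nonabelian dihedral
group. Let $c$ be its central involution. Then $x_1c$ is conjugate to $x_1$
in that group, so $R_1=\gen{c}$ by Lemma \ref{l:pairs}(a). Also, $xc=x^y$ for
some $y$. Since $c$ and $R^y$ lie in $S_{i-1}\le C$, we have $V^y\le E$ and
$V^y\nleq C$. So $V^y=V$ by Lemma \ref{l:pairs}(d), and $c\in R$.

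By the claim, the distinct groups $R$ give a basis, permuted by $S$, of an
elementary abelian group. So they form at most $\rk(Z)$ orbits. Now apply
Proposition \ref{p:measure}(a).

\step{(b)} If $q>2$, then each subgroup of index $2$ in $V$ has centralizer
$E$, since no nontrivial element of $N_S(E)/E$ centralizes it. An elementary
abelian subgroup of $N_1$ lies in $E_1$ or in $E_1'$. Hence
\begin{equation} \label{e:hyper}
|V:V\cap N_1|\le2 \quad\Longrightarrow\quad V\le E_1\text{ or }V\le E_1'.
\end{equation}
Assume also that $q_1>2$. The only $G_1$-conjugate of $V_1$ in $E_1$ is
$V_1$. By Lemma \ref{l:pairs}(d), one which lies in $E_1'$ has centralizer
$E_1'$, so there is at most one such conjugate. Hence $H=N_{G_1}(N_1)$ has
order at most $2|N_1|$. By \eqref{e:hyper}, at most two $G_1$-conjugates of
$V_1$ lie in $H$. So $N_{G_1}(H)$ also has order at most $2|N_1|$, and it
follows that $|G_1:N_1|\le2$.

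By \eqref{e:hyper}, we now have $VV'\le N_1$. If $V\le E_1$, then $E=E_1$ or
$R_1^*\le\Phi(C)$. Otherwise, $V\le E_1'$, $V\nleq C_1$, and
$R\le[N_1,N_1]\le C_1$, so that $E=E_1'$ by Lemma \ref{l:pairs}(c). Thus
$R_1^*\le\Phi(C)$ unless $\{E,E'\}=\{E_1,E_1'\}$. Listing the sets $\{E,E'\}$
by level, we find that the product of their numbers $q$ is at most $|S|$.

We have also shown that $VV'\le N^s$ for all $s\in S$. Each conjugate of
$VV'$ lies in $N$, and so is centralized by $Z(C)$. Hence $VV'Z(C)\le P$, and
$C_S(P)\le\bigcap_sC^s\le P$.
\end{proof}

\section{Heisenberg pairs over large fields}

Proposition \ref{p:measure}(b) is too weak when $q$ is large. For $p$ odd,
this cannot be repaired inside $S$: a Sylow $p$-subgroup of $\SL_3(q)$ has
$q+1$ classes of Heisenberg pairs. We show instead that a torus of $\SL_2(q)$
fuses most of the classes.

\begin{Prop} \label{p:large}
Let $p$ be odd, and let $\calf$ be a saturated fusion system over $S$. The
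sum of the numbers $m$, over the $\calf$-conjugacy classes of natural
subgroups of Heisenberg type with $q\ge p^{12}$, is at most $(3p+3)n$.
\end{Prop}

In this section, all pairs are of the form $(\varphi(V),\varphi(V'))$ as in
Proposition \ref{p:Heis}(c), with $q\ge p^{12}$. For such a pair,
$E=V\times D$, $C=R\times D$, and $G=C_S(R)$. Set $N_0=E$ and
$N_{j+1}=N_G(N_j)$, so that $N_1=N$. For $j\ge1$, the group $N_{j+1}/N_j$
permutes freely the $N_j$-classes of $N_{j+1}$-conjugates of $E$. So by
Proposition \ref{p:measure}(a),
\begin{equation} \label{e:index}
|N_{j+1}:N_j|\le q.
\end{equation}

Set $K=\F_q^\times$, and let $M_a$ be the $\F_pK$-module $\F_q$ on which
$\lambda$ acts as $\lambda^a$. Consider a congruence
$\sum_{t=1}^3c_tp^{a_t}\equiv0\pmod{q-1}$ with $|c_t|\le3p+2$. After
multiplying by a power of $p$ and reducing the exponents modulo $m$, we can
assume that $0\le a_t\le2m/3$. Since $q\ge p^{12}$, the congruence is then an
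equation. Hence the following hold for nonzero $a,b,c$ of absolute value at
most $3p+2$.
\begin{itemize}
\item $M_a$ is irreducible and nontrivial.
\item $M_a\cong M_b$ only if $a/b$ is a power of $p$.
\item $M_c$ is a factor of $M_a\otimes M_b$ only if $c=ap^s+bp^t$ for some
$s,t\in\mathbb{Z}$. For the exterior square of $M_a$, we can take $s\ne t$.
\end{itemize}

For $j\ge1$, call $V$ \emph{$j$-good} if $K$ acts on $P=N_j$ by
$\calf$-automorphisms which normalize $V$ and centralize $D$, with
$R\cong M_1$ and $V/R\cong M_{-1}$, in such a way that the following hold.
\begin{itemize}
\item[(G1)] $N_i/N_{i-1}\cong M_{i+1}$ for $1\le i\le j$. If $i\ge2$,
$y\in N_i\sminus N_{i-1}$, and $x\in V\sminus R$, then
$[y,x]\in N_{i-1}\sminus N_{i-2}$.
\item[(G2)] The subgroup $P^\sharp=[P,V]C$ is normal in $P$, with
$N_{j-1}=VP^\sharp$ and $P/P^\sharp\cong M_{-1}\oplus M_{j+1}$. There is a
$K$-invariant subgroup $P^\flat\nsg P$ such that
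$P^\sharp/P^\flat\cong M_j$ is central in $P/P^\flat$, and commutators define
a nondegenerate $\F_q$-bilinear form on $P/P^\sharp$ with values in it.
\end{itemize}
A \emph{line} is a one-dimensional $\F_q$-subspace of $P/P^\sharp$. Exactly
two lines are fixed by $K$: the image $\ell_V$ of $V$, and
$\ell_K=M_{j+1}$. The $P$-conjugates of $E\sminus C$ lie in
$N_{j-1}\sminus P^\sharp$, and by Proposition \ref{p:measure}(a) they cover
it. By \eqref{e:index}, goodness is preserved by $\calf$-morphisms defined on
$P$.

\begin{Lem} \label{l:length}
No pair is $3p$-good.
\end{Lem}

\begin{proof}
Otherwise, set $P=N_{3p}$, and let $X$ be the preimage of $\ell_K$. By (G1),
the $N_i$ are the only $K$-invariant subgroups between $E$ and $P$. Let
$B\le X$ be $K$-invariant and normal in $P$. Then $BE$ is one of the $N_i$,
and $R\le B$ if $B\nleq E$. So the nontrivial composition factors of $B$
under $K$ are $M_1,\dots,M_{b(B)}$ for some $b(B)\ge0$. Set $b=b(\Phi(X))$.
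Since $x^p=1$ for $x\in V$, each $p$-fold commutator $[y,x,\dots,x]$ with
$y\in X$ lies in $\Phi(X)$. So $b\ge2p+1$ by (G1).

Let $X=X_1>X_2>\cdots$ be the lower exponent-$p$ central series, and let
$t\ge2$ be maximal such that $b(X_t)=b$. Then $M_b$ is a factor of
$X_t/X_{t+1}$, and hence of $(X_{t-1}/X_t)\otimes(\F_p\oplus X/X_2)$. The
nontrivial factors of $X_{t-1}/X_t$ and of $X/X_2$ have the form $M_a$ with
$b<a\le3p+1<3b/2$. So either $a/b$ or $(ap^s+a'p^{s'})/b$ is a power of $p$,
for some such $a,a'$ and some $s\ge s'$. But the first lies strictly between
$1$ and $3$, and the second strictly between $p^s$ and $3p^s$.
\end{proof}

\begin{Lem} \label{l:torus}
Each pair is $\calf$-conjugate to one which is $j$-good, with $N_j=G$ and
$j<3p$.
\end{Lem}

\begin{proof}
Assume that $V$ is $j$-good, where $j<3p$, and that $P=N_j<G$. We construct a
$(j+1)$-good conjugate. We may assume that $P$ is fully normalized. Let $A$
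be the subgroup of $\autf(P)$ generated by $K$ and $\Aut_G(P)$.

\step{Step 1:} \emph{$A$ normalizes $P^\sharp$.} Let $i$ be the level of $V$,
and let $X$ be the normal closure of $V$ in $G$. Then $\theta(x)=[x,u_i]$
defines a $G$-invariant homomorphism $X\to R$. It vanishes on $[P,V]$ and on
$X\cap C$, and hence on $X\cap P^\sharp$. So for $g\in N_G(P)$, the image of
$V^g$ in $P/P^\sharp$ has order $q$. It is isotropic, and so is a line
$\ell$. The group $N_{j-1}^g$ is generated by the $P$-conjugates of $E^g$,
and $E^g$ centralizes $V^g$. So $N_{j-1}^g$ maps into $\ell$, and by orders
it is the preimage of $\ell$. If $g\notin P$, then $\ell\ne\ell_V$. Thus
$P^\sharp$ is the intersection of the groups $N_{j-1}^g$.

\step{Step 2:} \emph{The action on lines.} The $A$-orbit of $\ell_V$ consists
of isotropic subgroups of order $q$, and hence of lines. It has at least
$p\ge3$ members. So it contains a nontrivial $K$-orbit, with slopes
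$c\lambda^{j+2}$ ($\lambda\in K$). The cross ratios of these lines and
$\ell_V$ generate $\F_q$, so the only additive maps which preserve each line
in the orbit are the scalars. Hence $A$ acts semilinearly, and the normal
closure $A_0$ of $K$ acts linearly.

A $p$-subgroup of $A$ which fixes $\ell_V$ centralizes $R$ and normalizes
$N_{j-1}$. Conjugate it, together with $V$, into $\Aut_S(P)$. By
\eqref{e:index} for the new pair, it lies in $\Inn(P)$. In particular, the
image of $A_0$ does not contain $\SL_2(q)$. The image of $K$ in $\PGL_2(q)$
has order greater than $\sqrt q+1$. By Dickson's list of subgroups, $A_0$
either fixes a line, or has dihedral image and preserves the pair
$\{\ell_V,\ell_K\}$, which is then determined by $A_0$. Since $p$ is odd and
$N_G(P)$ moves $\ell_V$, the only possibility is that $A_0$ fixes $\ell_K$
and no other line. As $M_{j+2}$ is irreducible, the image of $A_0$ contains
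the whole unipotent group $U\cong M_{j+2}$ which fixes $\ell_K$.

\step{Step 3:} \emph{Extending $K$.} Let $A_1$ be the kernel of the action of
$A$ on $P/P^\sharp$. By Step 2, $A_1/\Inn(P)$ has order prime to $p$. Fix
$a\in A_1$. Then $a(V)$ meets $N_{j-1}\sminus P^\sharp$, so $a(E)$ is
$P$-conjugate to $E$ by Proposition \ref{p:measure}(a). Modulo $\Inn(P)$, we
can thus assume that $a$ normalizes $E$, and hence $V$ and $D$. For $k\in K$,
the commutator $[k,a]$ centralizes $D$, $V/R$, and $R$. Since $C_P(E)\le E$,
it has $p$-power order, and so is inner. Thus $A_0$ centralizes
$A_1/\Inn(P)$.

It follows that the preimage of $U$ in $A_0\Inn(P)$ has a normal Sylow
$p$-subgroup $A_p$, with $A_p/\Inn(P)\cong U$. After conjugating everything
by an element of $\autf(P)$, we have $A_p\le\Aut_S(P)$. By \eqref{e:index},
$A_p=\Aut_{N_{j+1}}(P)$. So a generator of $K$ extends to an
$\calf$-automorphism of $P^*=N_{j+1}$. We can take the extension to have
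order prime to $p$, and then its order is $q-1$.

\step{Step 4:} \emph{The conditions for $j+1$.} The group $P^*/P$ acts on
$P/P^\sharp$ as $U$. This gives (G1), and shows that $P^{*\sharp}$ is the
preimage of $\ell_K$. Take $P^{*\flat}=P^\sharp$. The group $P^*/P^{*\sharp}$
is a central extension of $M_{j+2}$ by $M_{-1}$. It is abelian, since $-1$ is
not of the form $(j+2)(p^s+p^t)$, and so it is the direct sum of these
modules. The commutator form vanishes on $M_{-1}$, and is multiplication on
$M_{j+2}\times M_{-1}$. It also vanishes on $M_{j+2}$. Otherwise, we would
have $j+1=(j+2)(p^s+p^t)$ with $s>t$, so that $j+2$ is a power of $p$ and
equals $2+p^{s-t}$, which is absurd. This proves (G2).

It remains to start the induction. In Proposition \ref{p:Heis}(a), let $K$ be
a split torus of $\Delta\cong\SL_2(q)$ which normalizes $\Aut_{V'}(E)$. It
extends to $N$. Step 4, with $j=0$ and with $E$ and $D$ in place of $P$ and
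$P^\sharp$, shows that $V$ is $1$-good. By Lemma \ref{l:length}, the process
stops with $j<3p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:large}]
Represent each class by a pair as in Lemma \ref{l:torus}, and fix one of
these. We first find $u\in N\sminus E$ such that $[u,G]=R$. Let $B$ be
minimal among the $K$-invariant normal subgroups of $G$ not contained in $E$,
and set $B_0=[B,G]$. Then $B\le N$ and $R\le B_0\le E\cap G^\sharp=C$. By
minimality, all composition factors of $B/B_0$ are isomorphic to $M_2$. If
$B_0>R$, then commutators give a nonzero $K$-invariant pairing
$B/B_0\times G/\Phi(G)\to\F_p$. But $M_{-2}$ is not a factor of $G$. So
$B_0=R$, and any $u\in B\sminus E$ will do. Note that $u$ centralizes
$G^\sharp=[G,V]C$.

Let $V_1$ be a representative whose level is at least that of $V$, so that
$V_1\le G$, and assume that $[V_1,u]\ne1$. The groups $V_1^u$ and
$V_1^{u^{-1}}$ lie in $V_1R\le E_1$. They do not both lie in $C_1$, since
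$x^ux^{u^{-1}}=x^2$ for $x\in V_1$. So $u$ normalizes $V_1$ by Lemma
\ref{l:pairs}(d). It acts quadratically, and $p$ is odd, so it induces no
field automorphism. Hence $u\in N_1$, and $R_1=[V_1,u]\le R$.

Fix $x_1\in V_1\sminus R_1$. Then $x_1\notin G^\sharp$, so it spans a line
$\ell$. The $G$-conjugates of $(E_1\cap G)\sminus C_1$ are disjoint, cover at
least $|G|(q_1-1)/q_1^2$ elements, and lie in the preimage of $\ell$, which
has order $|G|/q$. So $q_1=q$, $R_1=R$, and $N_1\le G$ (where $N_1$ is the
group $N$ of the pair $V_1$). The $K$-conjugates of this pair are again pairs
with the same $R$. By the same count, at most one $G$-class of such pairs
maps onto any one line. Since $K$ has at most $j+4\le3p+3$ orbits on the
lines, there are at most $3p+3$ such representatives $V_1$, including $V$,
and they all have $q_1=q$.

Now list the representatives by level. Select the first, delete all of those
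which do not centralize its element $u$, and repeat. Each selected $V$
centralizes the earlier elements $u$, while $|V:C_V(u)|=q$ for its own. So
the product of the numbers $q$ for the selected pairs is at most $|S|$.
\end{proof}

\section{Counting saturated fusion systems}

We start with constrained systems.

\begin{Lem} \label{l:constrained}
There are $p^{O(n^2)}$ saturated fusion systems over $S$ which have a normal
centric subgroup.
\end{Lem}

\begin{proof}
There are at most $p^{n^2}$ choices for the normal centric subgroup $P$, and
$|\Aut(P)|\le p^{n^2}$. By \cite{AG}, every finite group is generated by two
conjugate solvable subgroups. So $\autf(P)$ is generated by $\Aut_S(P)$, a
solvable $p'$-subgroup $H$, and one more element. Set $\4P=P/\Phi(P)$. The
image of $H$ in $\GL(\4P)$ determines $H$ up to conjugacy in $\Aut(P)$, and
is itself determined up to conjugacy by the isomorphism type of
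$\4P\rtimes H$.

By \cite{Pa,W}, each solvable $p'$-subgroup of $\GL(\4P)$ has order at most
$p^{9n/4}$. This applies to $H$, and to the Sylow $r$-subgroups of $\GL(\4P)$
for $r\ne p$. The Sylow subgroups of $H$ need $O(n)$ generators altogether,
so there are $p^{O(n^2)}$ choices for $|H|$ and for their isomorphism types.
By Pyber's theorem, quoted in the introduction, there are then $p^{O(n^2)}$
choices for $\4P\rtimes H$. Finally, as in Step 4 of the proof of Theorem
\ref{t:unique}, two such fusion systems with the same group $\autf(P)$ differ
by an automorphism of $S$.
\end{proof}

Call a saturated fusion system $\calf$ over $S$ \emph{active} if there is
$P\nsg S$ with $C_S(P)\le P$ such that $\autf(P)$ does not centralize $Z$.
The next proposition contains Theorem \ref{ThB}.

\begin{Prop} \label{p:step}
Fix a fusion system $\calc$ over $S$. There are $p^{O(n^2)}$ saturated fusion
systems $\calf$ over $S$ such that $C_\calf(Z)=\calc$. Of these,
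$p^{O(n\rk(Z))}$ are not active.
\end{Prop}

\begin{proof}
To each such $\calf$, we attach the following record.
\begin{itemize}
\item The subsystems $N_\calf(P)$ for $P=J(S)$, for $P=B(S)$, and for $P$ as
in Proposition \ref{p:nonHeis}(b).
\item For each $\calf$-conjugacy class of small natural subgroups, one
natural member $E$, together with automorphisms $t$ as in Lemma
\ref{l:small}.
\end{itemize}
The elements of $C_\Lambda(A)$ lie in $\calc$. So two systems with the same
record satisfy the hypotheses of Theorem \ref{t:unique}, and are equal.

There are $p^{O(n^2)}$ possibilities for the first item, by Lemma
\ref{l:constrained}. In the second, $E=C_S(V)$ is determined by at most $3m$
elements of $S$. A group of order at most $p^n$ has at most $p^{ns}$
subgroups of index $p^s$, so there are $p^{O(nm)}$ choices for $C_E(t)$, and
then for $t$. Thus there are $p^{O(nk)}$ possibilities for the second item,
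where $k$ is a bound for the sum of the numbers $m$. We can take $k=O(n)$.
This follows from Proposition \ref{p:nonHeis}(a) for subgroups not of
Heisenberg type, and from Proposition \ref{p:two} when $p=2$. When $p$ is
odd, it follows from Proposition \ref{p:measure}(b) for $q<p^{12}$, and from
Proposition \ref{p:large} for $q\ge p^{12}$.

Now assume that $\calf$ is not active. If $p$ is odd, then by
\cite[Theorem 4.1]{DGMP}, $Z(\calf)=Z(N_\calf(P))$, where $P$ is generated by
the abelian subgroups of $S$ of largest order. So $Z\le Z(\calf)$, and
$\calf=\calc$.

Let $p=2$. The subsystems in the first item of the record lie in $\calc$, so
that item can be omitted. We claim that $q=2$ for each natural subgroup $E$.
Otherwise, an element of order $q-1$ in $N_L(\Aut_J(A))$ acts nontrivially on
$Z$, since $A=VC_A(L)$ and $[Z,L]\ne1$. If $J=J(S)$, then a lift of this
element extends to $JE$, and $\calf$ is active. If $E$ is of Heisenberg type,
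then by the Frattini argument we can choose the lift in $\Delta$ so that it
extends to $N$. The extension normalizes $E$ and $E'$, hence
$Z(E)Z(E')=VV'Z(C)$, and centralizes the quotient of $N$ by this subgroup. So
it normalizes the subgroup $P$ of Proposition \ref{p:two}(b), and again
$\calf$ is active. This proves the claim. By Propositions \ref{p:nonHeis}(a)
and \ref{p:two}(a), we can now take $k=4\rk(Z)$.
\end{proof}

Define $Z_0=1$ and $Z_{k+1}/Z_k=\Omega Z(S/Z_k)$. For a saturated fusion
system $\calf$ over $S$, define saturated fusion systems $\calf_k$ and
$\calc_k$ over $S/Z_k$ by
\[ \calf_0=\calf,\qquad \calc_k=C_{\calf_k}(Z_{k+1}/Z_k),\qquad
\calf_{k+1}=\calc_k/(Z_{k+1}/Z_k). \]

\begin{Lem} \label{l:active}
At most $\sqrt{2n}+1$ of the systems $\calf_k$ are active.
\end{Lem}

\begin{proof}
Let $\calf_k$ be active, where $k\ge1$, and let $P/Z_k$ be a subgroup which
shows this. In a model for $N_\calf(P)$, let $G\ge S$ be the subgroup of
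elements which normalize $Z_i$ and centralize $Z_i/Z_{i-1}$ for all $i\le k$.
It induces $\Aut_{\calf_k}(P/Z_k)$. So $H=O^p(G)$ centralizes $Z_k$, but not
$Z_{k+1}/Z_k$.

We claim that $[Z_{k+1},S\cap H]\nleq Z_{k-1}$. Assume otherwise, and divide
by $Z_{k-1}$, so that $k=1$. Set $D=Z(P\cap H)$. For $u\in Z_2$, the map
$h\mapsto[u,h]$ is a cocycle $H\to D$ which vanishes on the Sylow subgroup
$S\cap H$. So it is a coboundary, and $u\in C_P(H)C_D(S\cap H)$. As in
\cite{GL}, the group $C_D(S\cap H)$ is the direct product of $C_D(H)$ and the
kernel of the trace map to $C_D(H)$. This kernel is normal in $S$ and meets
$Z_1$ trivially, so it is trivial. Hence $H$ centralizes $Z_2$, a
contradiction.

So there is $u\in Z_{k+1}$ such that the image of the map $x\mapsto[x,u]$ on
$C_S(Z_k)$ is not contained in $Z_{k-1}$. This map is an $S$-equivariant
homomorphism. Its image is normal in $S$, and hence has order at least $p^k$.
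Thus $|C_S(Z_k):C_S(Z_{k+1})|\ge p^k$, and the sum of all such $k$ is at most
$n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Set $A_k=Z_{k+1}/Z_k$ and $r_k=\rk(A_k)$, so that $\sum r_k=n$. Each
saturated fusion system has a unique centric linking system \cite{Ch}. By
\cite[Theorem E]{BCGLO}, the central extensions by $A_k$ of the linking
system $\mathcal{L}$ of $\calf_{k+1}$ are classified by
$H^2(|\mathcal{L}|;A_k)$, and this group embeds in $H^2(S/Z_{k+1};A_k)$ by
the stable elements theorem \cite{BLO}. So $\calf_{k+1}$ and $S/Z_k$
determine $\calc_k$ up to an automorphism of $S/Z_k$ which is the identity on
$A_k$ and on $S/Z_{k+1}$. There are at most $p^{nr_k}$ such automorphisms.

There are at most $2^n$ choices for the set of $k$ such that $\calf_k$ is
active. Fix this set, and choose the systems $\calc_k$ and $\calf_k$ in
decreasing order of $k$. By Proposition \ref{p:step} and Lemma
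\ref{l:active}, the logarithm of the number of choices is at most
\[ \sum_kO(nr_k)+(\sqrt{2n}+1)\,O(n^2)=O(n^{5/2}). \]
This proves the first statement. The second follows from the estimate for the
number of groups of order $p^n$, since each of them supports at least one
saturated fusion system.
\end{proof}

\begin{Cor} \label{c:spaces}
Each of the following numbers is $p^{2n^3/27+O(n^{5/2})}$ as $n\to\infty$:
\begin{enuma}
\item the number of homotopy types of classifying spaces of $p$-local finite
groups over groups of order $p^n$;
\item the number of homotopy types of spaces $BG^\wedge_p$, for finite groups
$G$ whose Sylow $p$-subgroups have order $p^n$;
\item the number of isomorphism classes of fusion systems of blocks of defect
$n$; and
\item the number of isomorphism classes of exotic fusion systems over groups
of order $p^n$.
\end{enuma}
\end{Cor}

\begin{proof}
The spaces in (a) and (b) are determined by their fusion systems
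\cite{BLO,Ch}, so all of the upper bounds follow from Theorem \ref{ThA}. The
$p$-groups give the lower bounds in (a), (b), and (c). For (d), fix one
exotic fusion system $\mathcal{E}$ at the prime $p$. The products
$\mathcal{E}\times\calf_P(P)$, for nonisomorphic $p$-groups $P$, are
nonisomorphic by \cite{O}. Each is exotic, since if it were realized by $G$,
then $C_G(P)/Z(P)$ would realize $\mathcal{E}$.
\end{proof}

\end{document}
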